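\documentstyle[preprint,prl,aps]{revtex}
\begin{document}
\title{Exact Orientation Dependence of the Quantum Coherence Resonance\\ in Biaxial Nanomagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two ac-susceptibility peaks of Fe$_8$ powder have been attributed to extrema of the ground-state splitting over the direction of the field. We prove inequalities for this splitting without any semiclassical approximation. For every spin $S\ge1$ and every biaxial anisotropy, above an explicit field that lies below the upper Fe$_8$ peak, the splitting grows with the field along the hard axis and has a nondegenerate minimum there with respect to all rotations of the field. For every integer spin and sufficiently weak transverse anisotropy, it increases strictly from the hard to the medium axis at every field, so that the transverse spectrum has exactly two singularities. When the easy axes are misaligned, these become a finite edge and a logarithmic peak.
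\end{abstract}

\newpage
Molecular clusters of large spin offer a rare chance to drive a transition between two superpositions of opposite magnetic moments. In Fe$_8$, with $S=10$, a transverse field of a few tesla raises the splitting $\Delta$ of the ground doublet into the radio-frequency range. Del Barco {\it et al.} \cite{Barco} found two absorption peaks in a powder at 680 MHz, at $H_1=2.25$ T and $H_2=3.60$ T. They assigned them to grains whose medium and hard axes, respectively, lie along the field. The same picture was later applied at higher frequencies \cite{Barco2}, and coherence times have since been measured in single crystals \cite{Takahashi}.

This assignment rests on the shape of $\Delta$ as a function of the field direction. That shape was found numerically for one spin, and the powder average included only grains whose easy axes are exactly perpendicular to the field. A later note reported that the powder was not oriented at all \cite{Orsay}. It is therefore important to know how $\Delta$ responds to arbitrary rotations of the field.

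Much is known exactly about the {\it zeros} of $\Delta$. They were predicted by Garg \cite{Garg}, observed by Wernsdorfer and Sessoli \cite{WS}, and located exactly by Ke\c{c}ecio\u{g}lu and Garg \cite{KG}. Their topology and local structure are also understood \cite{Bruno,Tabrizi}. Away from the zeros, the growth of $\Delta$ at high field and its angular dependence have been studied by instanton \cite{CM,Angle} and perturbative \cite{GC,Pert} methods. Recent rigorous lower bounds on the gap \cite{LY} are proportional to the easy-axis field, and so give no information in a transverse field. In this letter we obtain exact inequalities for the derivatives of $\Delta$ at finite spin, and deduce the form of the two resonances in a misaligned powder. No new measurements are reported.

We use the Hamiltonian of Ref.~\cite{Barco},
\begin{equation}
{\cal H}=-DS_z^2+ES_x^2-{\bf h}\cdot{\bf S},\qquad {\bf h}=g\mu_B{\bf H},
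\label{ham}
\end{equation}
with $D,E>0$, $S\ge1$ and $\hbar=1$. The hard, medium and easy axes are $x$, $y$ and $z$, and $\phi$ is the azimuth of the field measured from $x$. Put $a=D+E$. The spectrum depends only on the squares of the field components, and we write $\partial_i=\partial/\partial(h_i^2)$. Our two results are as follows.

(A) {\it For all $S$, $D$ and $E$, if the field is along the hard axis and $h\ge(2S+1)\sqrt{aE}$, then}
\begin{equation}
0<\partial_x\Delta<\partial_y\Delta<\partial_z\Delta .
\label{A}
\end{equation}
Above this threshold, a given frequency thus has at most one hard-axis resonance field, and every small rotation of the field raises $\Delta$ at second order. For Fe$_8$, with $g=2$, $E=0.092$ K and $D=0.275$--$0.31$ K \cite{Barco}, the threshold is 2.9--3.0 T. This is below $H_2$.

(B) {\it For each integer $S$ there is $\epsilon_S>0$ such that, for every transverse field and $E<\epsilon_S\max(D,h)$,}
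\begin{equation}
\partial_x\Delta^2<\partial_y\Delta^2<\partial_z\Delta^2 .
\label{B}
\end{equation}
We have $\partial\Delta^2/\partial\phi=h^2\sin2\phi\,(\partial_y-\partial_x)\Delta^2$. Hence for $h>0$ the splitting increases strictly from $\phi=0$ to $\phi=\pi/2$, with no stationary point in between. This holds also in the field range where $\Delta$ is periodically quenched.

Both results start from a matrix that has the spectrum of Eq.~(\ref{ham}) and is {\it linear} in the $h_i^2$. Let $m=-S,\dots,S$ label the sites of a chain, and let the midpoints $\mu$ label its bonds. Put $L=S+\frac12$ and $n_\mu=L^2-\mu^2$. Define $T|m\rangle=|m-1\rangle$, with $T|-S\rangle=0$, and
\begin{equation}
M_0|m\rangle=(a+E)m^2|m\rangle+n_{m+1/2}|m+1\rangle-aE(m-{\textstyle\frac12})^2\,T|m\rangle .
\end{equation}
We claim that $ES(S+1)-{\cal H}=aS_z^2+ES_y^2+{\bf h}\cdot{\bf S}$ has the same eigenvalues as
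\begin{equation}
M=M_0+\frac14\left[h_x^2\,T+h_y^2\,\frac{T}{1-ET}+h_z^2\,\frac{T}{1-aT}\right].
\label{M}
\end{equation}

To see this, apply a complex version of the rotation used in Ref.~\cite{KG}:
$$K_x=S_x,\quad K_y=\frac{\sqrt a\,S_y-i\sqrt E\,S_z}{\sqrt D},\quad K_z=\frac{\sqrt a\,S_z+i\sqrt E\,S_y}{\sqrt D}.$$
These operators form a spin-$S$ representation. With $\eta=ih_y/2\sqrt{DE}$, $\zeta=h_z/2\sqrt{aD}$ and $\sigma=\eta+\zeta$, the operator $ES(S+1)-{\cal H}$ becomes
$$(a+E)K_z^2+2(E\eta+a\zeta)K_z+h_xK_x-i\sqrt{aE}\,\{K_z+\sigma,K_y\}.$$
It is tridiagonal in the $K_z$ basis. Its spectrum is fixed by the diagonal entries and the products of opposite off-diagonal entries, which are
\begin{equation}
(a+E)m^2+2(E\eta+a\zeta)m,\qquad n_\mu\left[h_x^2/4-aE(\mu+\sigma)^2\right].
\label{tri}
\end{equation}

Now represent $|m\rangle$ by $\xi^{m-1/2}$, working with descending series in $\xi$ and discarding the powers with $m<-S$. Then $T=1/\xi$ and
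$$M_0=-\partial_\xi\,\Pi\,\partial_\xi+(L^2-1)\xi+(a+E)/4,\qquad \Pi=\xi(\xi-E)(\xi-a).$$
The truncation is consistent because $n_{\pm L}=0$. Let $G=(1-ET)^{-\eta}(1-aT)^{-\zeta}$, so that $\Pi G'/G=\sigma aE-(E\eta+a\zeta)\xi$. Direct differentiation gives
$$G^{-1}MG=M+(E\eta+a\zeta)(2\xi\partial_\xi+1)-2\sigma aE\,\partial_\xi-\frac{\sigma^2aE}{\xi}-\frac{h_y^2}{4(\xi-E)}-\frac{h_z^2}{4(\xi-a)}.$$
The last two terms cancel the corresponding terms of Eq.~(\ref{M}). What remains is tridiagonal with the data (\ref{tri}), which proves the claim. It extends to $E=0$ or $D=0$ by continuity. The equivalence is related to known links between quantum tops, Heun's equation and apparent singularities \cite{Heun}.

Let $\lambda_0>\lambda_1$ be the two largest eigenvalues of $M$, so that $\Delta=\lambda_0-\lambda_1$. When both are simple, let $\langle\cdot\rangle_n$ be the expectation between the normalized left and right eigenvectors of $\lambda_n$. Put $C_r=\langle T^r\rangle_0-\langle T^r\rangle_1$. First-order perturbation theory in Eq.~(\ref{M}) gives the exact relations
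\begin{equation}
4\partial_x\Delta=C_1,\qquad 4\partial_y\Delta=\sum_{r=1}^{2S}E^{r-1}C_r,\qquad 4\partial_z\Delta=\sum_{r=1}^{2S}a^{r-1}C_r .
\label{der}
\end{equation}
Result (A) therefore follows from
\begin{equation}
C_r>0\qquad(1\le r\le 2S)
\label{key}
\end{equation}
on the hard axis. We prove this for $D>0$, $E\ge0$ and $h>0$, with $h\ge(2S+1)\sqrt{aE}$. The difficulty is that, in the tunneling regime, $C_r$ can be an exponentially small difference of two nearly equal numbers. We will fix its sign from the shape of the eigenvectors.

Put $\alpha=a+E$, $k=\sqrt{aE}$ and $b=h/2$. Then $\alpha^2-4k^2=D^2$, and the parameters range over the convex set
\begin{equation}
k\ge0,\qquad b>0,\qquad b\ge kL,\qquad \alpha>2k .
\label{set}
\end{equation}
On the hard axis, a diagonal change of basis turns $M$ into the symmetric tridiagonal matrix with entries $\alpha m^2$ and $\sqrt{n_\mu B_\mu}$, where $B_\mu=b^2-k^2\mu^2>0$. The nonzero entries of $T$ become $\sqrt{n_\mu/B_\mu}$. By the oscillation theory of such matrices \cite{GK}, the eigenvalues are simple. The leading normalized eigenvectors are $\psi_m$ and $f_m\psi_m$, with $\psi$ positive and even, and $f$ odd and strictly increasing.

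Introduce the rates
$$u_m=\sqrt{n_{m+1/2}B_{m+1/2}}\;\psi_{m+1}/\psi_m,\qquad u_S=0,\qquad d_m=u_{-m}.$$
They satisfy
\begin{equation}
u_m+d_m=A_m\equiv\lambda_0-\alpha m^2,\qquad u_md_{m+1}=n_{m+1/2}B_{m+1/2}.
\label{rates}
\end{equation}
The function $f$ obeys ${\cal L}f=-\Delta f$, where $({\cal L}f)_m=u_m(f_{m+1}-f_m)-d_m(f_m-f_{m-1})$.

We also write $u_m=P(m)\,e^{\ell_{m+1/2}}$, with
$$P(m)=(S-m)(b+k/2+km)=P(0)-\beta m-km^2,\qquad \beta=b-kL+k .$$
Note that $\beta>0$ and $\beta\ge k$. The second relation in Eq.~(\ref{rates}) says that $\ell_\mu$ is odd. The first becomes
\begin{equation}
P(m)\,e^{\ell_{m+1/2}}+P(-m)\,e^{-\ell_{m-1/2}}+\alpha m^2-\lambda_0=0 .
\label{ell}
\end{equation}

The ground state has two concavity properties, which are discrete relatives of the Griffiths--Hurst--Sherman inequality \cite{GHS}:

(i) The drift $v_m=u_m-d_m$ has a negative second difference at every site $0<m\le S-1$.

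(ii) The increments $\theta_m=\ell_{m+1/2}-\ell_{m-1/2}$, defined for $|m|\le S-1$, are positive and strictly decreasing in $|m|$.

We prove them by continuity on the set (\ref{set}), beginning with $k=0$, $\alpha=1$ and $b\to0$. In this limit $\lambda_0\to S^2$. Solve Eq.~(\ref{rates}) outward from the center, where $u_0=d_0$ for integer $S$ and $d_{1/2}=bL$ for half-integer $S$. This gives $d_m\to0$ and $u_m\to S^2-m^2$ for $m>0$, and hence (i). The innermost $\theta_m$ diverges. The others tend to $\ln[(S+m)/(S+m-1)]$, except that for integer $S\ge2$ the limit of $\theta_1$ is larger by $\ln2$. So (ii) also holds for small $b$. The strict inequalities define an open set of parameters. It remains to show that their weak versions imply the strict ones.

Suppose that (i) holds weakly and that the second difference vanishes at some $m>0$. Let $\tilde v$ be the linear function through $v_{m-1}$, $v_m$ and $v_{m+1}$. Weak concavity and the oddness of $v$ give $v_{m\pm2}\le\tilde v_{m\pm2}$ wherever these sites exist. Consider the polynomial
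$$\Phi(\mu)=(A+\tilde v)_{\mu-1/2}\,(A-\tilde v)_{\mu+1/2}-4n_\mu B_\mu .$$
By Eq.~(\ref{rates}), $\Phi(m\pm\frac12)=0$, and
$$\Phi(m+{\textstyle\frac32})=2u_{m+1}(v-\tilde v)_{m+2}\le0,\qquad \Phi(m-{\textstyle\frac32})=2d_{m-1}(\tilde v-v)_{m-2}\ge0 .$$
The first expression is zero when $m+1=S$. The third central difference of $\Phi$ at $m$ is therefore nonpositive. However, the cubic terms of $\Phi$ cancel, and $\Phi$ equals $D^2\mu^4$ plus a quadratic. Its third difference is $24D^2m>0$, a contradiction.

Suppose next that (ii) holds weakly and that some increment vanishes. Then $\theta_{S-1}=0$. Put $\ell=\ell_{S-1/2}\ge0$, and let $F(m)$ be the left side of Eq.~(\ref{ell}) with every $\ell_\mu$ replaced by $\ell$:
$$F(m)=(\alpha-2k\cosh\ell)\,m^2-2\beta m\sinh\ell+{\rm const}.$$
Since $F(S)=F(S-1)=0$, we have $(\alpha-2k\cosh\ell)(2S-1)=2\beta\sinh\ell$. The case $\ell=0$ contradicts $\alpha>2k$. If $\ell>0$, which requires $S\ge2$, then $F$ is strictly convex and $F(S-2)>0$. But Eq.~(\ref{ell}) and $\ell_{S-5/2}\le\ell$ give $F(S-2)\le0$. All increments are thus positive.

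Finally, suppose that $\theta_{\mu-1/2}=\theta_{\mu+1/2}=\theta$ at some bond $\mu>0$, and put $\ell=\ell_\mu>0$. Now let $F(m)$ be the left side of Eq.~(\ref{ell}) with each $\ell_\nu$ replaced by $\ell+\theta(\nu-\mu)$. This replacement leaves $\ell_\mu$ and $\ell_{\mu\pm1}$ unchanged, and can only increase $\ell_{\mu\pm2}$. Hence
$$F(\mu\pm{\textstyle\frac12})=0,\qquad F(\mu+{\textstyle\frac32})\ge0\ge F(\mu-{\textstyle\frac32}).$$
Expanding the exponentials, we find for $y>0$
\begin{eqnarray*}
\frac{F(\mu+y)-F(\mu-y)}{2\sinh\theta y}&=&{\rm const}+\frac{2\alpha\mu y}{\sinh\theta y}\\
&&-\,2e^{\theta/2}\left[ky^2\sinh\ell+(2k\mu\cosh\ell+\beta\sinh\ell)\,y\coth\theta y\right].
\end{eqnarray*}
The right side is strictly decreasing in $y$. It cannot vanish at $y=\frac12$ and be nonnegative at $y=\frac32$. This completes the proof of (i) and (ii).

Property (i) implies that $f$ is concave for $m\ge0$. To show this, evolve the odd function $m$ with $e^{\tau{\cal L}}$. Its first differences $\gamma_\mu$ obey a linear system with nonnegative off-diagonal coefficients, so they stay nonnegative. Its second differences $z_m$ are odd, vanish initially, and obey
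$$\dot z_m=u_{m+1}z_{m+1}+d_{m-1}z_{m-1}+(v_{m+1}-2u_m)z_m+(v_{m+1}-2v_m+v_{m-1})\gamma_{m-1/2}.$$
On the sites $m>0$, this system has nonnegative off-diagonal coefficients and a nonpositive source. Therefore $z_m\le0$ at all times. As $\tau\to\infty$, the evolved function multiplied by $e^{\Delta\tau}$ tends to a positive multiple of $f$.

From now on $\gamma_\mu=f_{\mu+1/2}-f_{\mu-1/2}$, which is positive, even and nonincreasing in $|\mu|$. For sites with $|i|\le j<S$ we obtain
\begin{eqnarray}
f_{i+1}f_{j+1}-f_if_j&=&\gamma_{i+1/2}f_{j+1}+\gamma_{j+1/2}f_i\ \ge\ \gamma_{j+1/2}(f_{j+1}+f_i)>0,\label{f1}\\
f_if_j-f_{i-1}f_{j+1}&=&\gamma_{i-1/2}f_j-\gamma_{j+1/2}f_{i-1}\ \ge\ \gamma_{j+1/2}(f_j-f_{i-1})>0.\label{f2}
\end{eqnarray}

We can now compare the two states. For $i=s-r/2$ and $j=s+r/2$, set
$$\nu_r(s)=\psi_i\psi_j\prod_{i<\mu<j}\sqrt{n_\mu/B_\mu},\qquad w_r(s)=f_if_j .$$
Both functions are even in $s$. The ratio $\rho_r=\langle T^r\rangle_1/\langle T^r\rangle_0$ is the mean of $w_r$ with the positive weights $\nu_r$. Equation~(\ref{f1}) says that $w_r$ increases with $|s|$, and Eq.~(\ref{f2}) says that $w_{r+2}<w_r$. The weights are related by
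$$\frac{\nu_{r+2}(s)}{\nu_r(s)}=t_{j+1/2}\,t_{-i+1/2},\qquad t_\mu=e^{\ell_\mu}\,\frac{L-\mu}{b-k\mu},$$
where the ratio is zero for $j=S$.

This ratio is nonincreasing in $s\ge0$. Indeed, on passing from $s$ to $s+1$, the exponential factors change its logarithm by $\theta_{j+1}-\theta_i<0$. The remaining factors give a nonpositive change, because $\ln[(L-\mu)/(b-k\mu)]$ is concave when $b\ge kL$. Reweighting by a nonincreasing function cannot raise the mean of an increasing one (Chebyshev's inequality). Therefore
\begin{equation}
\rho_{r+2}<\rho_r\qquad(0\le r\le2S-2).
\label{rho}
\end{equation}

Since $\rho_0=1$, it remains to show that $\rho_1<1$. On the bond $\mu=m+\frac12$, put $W_\mu=B_\mu(A_m^{-1}+A_{m+1}^{-1})$. Both $A_m^{-1}$ and $f_m^2$ increase with $|m|$, so
$$(A_m^{-1}+A_{m+1}^{-1})f_mf_{m+1}<A_m^{-1}f_m^2+A_{m+1}^{-1}f_{m+1}^2 .$$
Multiply by $B_\mu\nu_1(\mu)=\psi_m^2u_m=\psi_{m+1}^2d_{m+1}$ and sum over the bonds. Equation~(\ref{rates}) gives $\sum W\nu_1w_1<1=\sum W\nu_1$. By Chebyshev's inequality, $\rho_1<1$ follows if $W_\mu$ is nondecreasing in $|\mu|$.

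To check this, write
$$W_\mu=\frac{2B_\mu/\bar A_\mu}{1-\alpha^2\mu^2/\bar A_\mu^2},\qquad \bar A_\mu=\lambda_0-\alpha/4-\alpha\mu^2>\alpha|\mu| .$$
The denominator decreases with $|\mu|$. The numerator is nondecreasing provided that $\alpha b^2\ge k^2\lambda_0$. Equation~(\ref{ell}) at $m=S$ gives $\lambda_0\le\alpha S^2+2S\beta$. Moreover,
$$\alpha(b-kS)(b+kS)\ge2k\cdot\frac\beta2\cdot2kS=2S\beta k^2 ,$$
which yields the required condition. Hence $\rho_r<1$ for all $r\ge1$. This proves Eq.~(\ref{key}) and result (A).

We turn to result (B). Choose units with $\max(D,h)=1$. The set of such parameters with $E=0$ is compact, so it suffices to prove Eq.~(\ref{B}) near each of its points, for $D,E>0$.

Consider first a point with $h>0$. At $E=0$ the matrix $M$ does not depend on $\phi$, and it is the chain just studied. Its eigenvalues are simple, so the $C_r$ are continuous nearby. Equation~(\ref{der}) gives
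$$\frac4E(\partial_y-\partial_x)\Delta=\sum_{r\ge2}E^{r-2}C_r,\qquad \frac4D(\partial_z-\partial_y)\Delta=\sum_{r\ge2}\frac{a^{r-1}-E^{r-1}}{a-E}\,C_r .$$
Both right sides are continuous. At $E=0$ and $D>0$ they are positive by Eq.~(\ref{key}). At $E=D=0$ the eigenstates are those of a free spin, and both equal $C_2=6(2S-1)/h^2>0$. Thus Eq.~(\ref{B}) holds nearby. This step applies to half-integer spins as well.

The remaining point is $h=E=0$, $D=1$, where the doublet $m=\pm S$ is isolated from the other levels. By Eq.~(\ref{M}), $\Delta^2$ is analytic there in $E$ and the $h_i^2$. At this point $\partial_z\Delta^2=4S^2$. For $h_z=0$, the symmetry that combines $m\to-m$ with complex conjugation makes the diagonal entries of the effective doublet Hamiltonian equal. Hence $\Delta$ is twice the modulus of its off-diagonal entry.

Count $h$ as first order and $E$ as second order. The leading off-diagonal term is a sum over increasing paths from $-S$ to $S$, with steps of length one or two. Up to a common nonzero factor, a short step has weight $h_x-ih_y$, and a long step over site $m$ has weight $-E(S^2-m^2)$. This sum is the determinant of $h_x-ih_y-2\sqrt E\,J_x$, where $J$ is a spin $S-\frac12$ (compare Refs.~\cite{GC,Pert}). For integer $S$ we obtain
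$$\Delta^2=c_S\prod_{\mu=1/2}^{S-1/2}Q_\mu+R,\qquad Q_\mu=h^4-8E\mu^2(h_x^2-h_y^2)+16E^2\mu^4 ,$$
with $c_S>0$. The Taylor series of $R$ in $(h_x^2,h_y^2,E)$ begins at degree at least $2S+1$. In particular $\partial_y\Delta^2$ vanishes at the origin, which gives the second inequality of Eq.~(\ref{B}).

For the first inequality, note that $R$ is independent of $\phi$ at $E=0$. Therefore
$$(\partial_y-\partial_x)\Delta^2=E\left[16c_S\sum_\mu\mu^2\prod_{\nu\ne\mu}Q_\nu+O\big((h^2+E)^{2S-1}\big)\right].$$
Each $Q_\mu=|(h_x-ih_y)^2-4E\mu^2|^2$ is nonnegative, and at most one of them vanishes unless $h=E=0$. The sum is thus positive and homogeneous of degree $2S-2$ in $(h_x^2,h_y^2,E)$. It dominates the remainder near the origin, which proves (B).

We now apply these results to the absorption at zero temperature and without damping. For grains whose easy axes are exactly perpendicular to the field, the spectrum is $\int d\phi\,\delta(\omega-\Delta)$ times a weight \cite{Barco}. Under the conditions of (B), and at any nonzero field that is not a quenching field, it is a single band. It has an inverse square root singularity at each end and none inside. This establishes the two-peak structure for every integer spin in that regime.

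In a real powder the easy axes are spread as well, and
$$\chi''\propto\int d\Omega\;I({\bf e})\,\delta\big(\omega-\Delta(h{\bf e})\big).$$
Here ${\bf e}$ is the field direction in the frame of a grain. The weight $I$ is the density of directions times the squared matrix element of the ac perturbation, and we assume it to be continuous. Near the principal axis $i$,
$$\Delta=\Delta_i+\frac12\sum_{j\ne i}\kappa_je_j^2+\dots,\qquad \kappa_j=2h^2(\partial_j-\partial_i)\Delta .$$
The usual analysis of critical points \cite{VanHove} then applies.

On the hard axis, (A) gives $\kappa_z>\kappa_y>0$. A small neighborhood of either pole contributes nothing above the resonance field. As this field is approached from below, its contribution tends to
\begin{equation}
2\pi I/\sqrt{\kappa_y\kappa_z}\,.
\label{edge}
\end{equation}
{\it Thus, for every spin and anisotropy, a hard-axis resonance above the threshold of (A) is a finite edge rather than a divergence.} This holds whether the powder is partly oriented or random. On the medium axis, (B) gives $\kappa_x<0<\kappa_z$. Each pole then contributes $[2I+o(1)]\,|\kappa_x\kappa_z|^{-1/2}\ln(1/|\omega-\Delta_y|)$, which is a logarithmic peak.

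It is natural to ask why an edge should look like a peak. The following estimate, unlike the results above, uses the two-level approximation, with the ac field along the easy axis. Let $S_{01}$ be the modulus of the matrix element of $S_z$ within the doublet. A tilt $e_z$ changes the splitting to $(\Delta^2+4S_{01}^2h^2e_z^2)^{1/2}$ and reduces the squared matrix element at resonance by the factor $\Delta^2/\omega^2$. In Fe$_8$ only tilts below about $10^{-3}$ rad are resonant, far less than the spread of 0.1 rad considered in Ref.~\cite{Barco}. Integration over the tilt gives
$$\chi''\propto\int_{\Delta<\omega}d\phi\;\frac{S_{01}}{h}\,\frac{\Delta^2}{\omega\sqrt{\omega^2-\Delta^2}} .$$

Near $H_2$, take $S_{01}/h$ to be constant and $\ln(\Delta/\omega)=c\phi^2-\varepsilon$, with $\varepsilon=(H_2-H)\,\partial\ln\Delta/\partial H$. Then $\chi''$ vanishes for $\varepsilon<0$. For $\varepsilon>0$ it is proportional to
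\begin{equation}
\int_0^\pi d\vartheta\;e^{-3q/2}\sqrt{\frac{q}{2\sinh q}},\qquad q=\varepsilon\sin^2\vartheta .
\label{shape}
\end{equation}
This function decreases monotonically from $\pi/\sqrt2$ and behaves as $\varepsilon^{-1/2}$ at large $\varepsilon$. The line is therefore a sawtooth with its maximum at $H_2$ and a vertical high-field side. Its width, of order $(\partial\ln\Delta/\partial H)^{-1}$, is present without any decoherence. In this approximation, information on the coherence time must come from the rounding of the edge rather than from the total width.

The limits of the results should be stated. The constant $\epsilon_S$ is not explicit, and we have not shown that (B) extends to the ratio $E/D\approx1/3$ of Fe$_8$. For this molecule, (A) settles the nature of the resonance at $H_2$. The maximum in $\phi$ at $H_1$, and the absence of intermediate extrema, still rest on numerical diagonalization \cite{Barco}. We expect the monotonicity in $\phi$ to hold for all $E/D$, but we have no proof. Fourth-order anisotropy and dipolar interactions have not been included.

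To conclude, the biaxial spin Hamiltonian is isospectral to a matrix linear in the squared field components, and the concavity of its hard-axis eigenvectors fixes the signs of the derivatives of the ground-state splitting. Above an explicit field, the hard axis is a nondegenerate minimum of the splitting for every spin and anisotropy. For integer spin and weak transverse anisotropy, the hard and medium axes are the only stationary transverse directions at any field. In a misaligned powder they produce a finite edge and a logarithmic peak, respectively.

\end{document}
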